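\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Generalized Strichartz estimates for Dirac-Coulomb]
{An elementary proof of the generalized Strichartz estimates for the
2D and 3D massless Dirac-Coulomb equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Danesi's angularly averaged Strichartz
estimates for the massless Dirac-Coulomb equation in dimensions 2 and 3.
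A virial identity on the half-line replaces the eigenfunction expansion
and the asymptotic analysis of special functions. The same argument
removes the restrictions on the coupling constant, up to and including
its critical value, and enlarges the set of exponents in 2D.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\{2,3\}$ and $|\nu|\le\frac{n-1}2$. We study the massless
Dirac-Coulomb equation
\begin{equation}\label{eq:DC}
i\partial_tu+\D_\nu u=0,\qquad u(0,\cdot)=u_0,\qquad
\D_\nu=-i\alpha\cdot\nabla-\frac{\nu}{|x|},
\end{equation}
for $u\colon\R\times\R^n\to\C^N$. If $n=2$, then $N=2$ and
$\alpha_1,\alpha_2$ are the first two Pauli matrices. If $n=3$, then
$N=4$ and the $\alpha_j$ are the Dirac matrices. We always take the
distinguished self-adjoint realization of $\D_\nu$, which is recalled in
Subsection \ref{sec:domain}.

For the free wave equation, Strichartz estimates with an $L^2$ norm in
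the angular variable hold, some endpoints aside, when
$\frac1p<(n-1)(\frac12-\frac1q)$; see \cite{JWY}. The Coulomb potential
has the same scaling as the Dirac operator, and estimates for
\eqref{eq:DC} have been obtained by diagonalizing $\D_\nu$ explicitly.
Cacciafesta and S\'er\'e \cite{CS} proved local smoothing estimates by
means of a ``relativistic Hankel transform'', whose kernel consists of
confluent hypergeometric functions. Cacciafesta, S\'er\'e and Zhang
\cite{CSZ} bounded this kernel uniformly in the angular momentum by the
method of steepest descent, and deduced a first family of Strichartz
estimates in 3D. Starting from these bounds, Danesi \cite{Dan} obtained
the estimates considered here, for $|\nu|<\frac{\sqrt2}3$ in 2D and
$|\nu|<\frac{\sqrt{15}}4$ in 3D.

Recently Cacciafesta, Danesi, Xiong and Zhang \cite{CDXZ} proved
$L^p_tL^q_x$ estimates without angular averaging for $n=3$, $|\nu|<1$,
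within the smaller region $\frac1p+\frac1q\le\frac12$. Their proof also
rests on the bounds of \cite{CSZ}.

Our purpose is to prove the main result of \cite{Dan} without any
information on the generalized eigenfunctions.

\begin{notations}
We write $x=r\theta$ with $r>0$, $\theta\in\mathbb S^{n-1}$. The space
$\dot H^s_{\D_\nu}$ is the completion of $\dom|\D_\nu|^s$ for the norm
$\||\D_\nu|^su\|_{L^2}$. As in \cite{Dan}, a function is
\emph{Dirac-non radial} if its partial waves with $|k|=\frac{n-1}2$
vanish (see Subsection \ref{sec:pw}). We set
\[
\gamma_*=\sqrt{\big(\tfrac{n-1}2\big)^2-\nu^2},\qquad
q_c=\frac{n}{\frac{n-1}2-\gamma_*}\qquad(q_c=\infty\text{ if }\nu=0).
\]
\end{notations}

\begin{theorem}[Strichartz estimates 2D]\label{thm:2D}
Let $n=2$, $|\nu|\le\frac12$, and assume
\[
2\le p\le\infty,\qquad 2\le q<q_c,\qquad
\frac1p+\frac1q<\frac12\ \text{ or }\ (p,q)=(\infty,2).
\]
Then, with $s=1-\frac1p-\frac2q$ and $C=C(\nu,p,q)$,
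\[
\|e^{it\D_\nu}u_0\|_{L^p_tL^q_{rdr}L^2_\theta}
\le C\|u_0\|_{\dot H^s_{\D_\nu}}.
\]
For Dirac-non radial $u_0$, the condition $q<q_c$ can be replaced by
$q\le\infty$.
\end{theorem}

\begin{theorem}[Strichartz estimates 3D]\label{thm:3D}
Let $n=3$, $|\nu|\le1$, and assume
\[
2\le p\le\infty,\qquad 2\le q<q_c,\qquad
\frac1p+\frac2q<1\ \text{ or }\ (p,q)=(\infty,2).
\]
Then, with $s=\frac32-\frac1p-\frac3q$ and $C=C(\nu,p,q)$,
\[
\|e^{it\D_\nu}u_0\|_{L^p_tL^q_{r^2dr}L^2_\theta}
\le C\|u_0\|_{\dot H^s_{\D_\nu}}.
\]
For Dirac-non radial $u_0$, the condition $q<q_c$ can be replaced by
$q\le\infty$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{Dan}. In 3D, and for
Dirac-non radial data in 2D, the exponents are the same. For general data
in 2D, \cite{Dan} requires $q<q_c$ and
$\frac2q+\frac{p_c}p(1-\frac2{q_c})<1$, where
$p_c=(\gamma_*+\frac12)/\gamma_*$. This implies our condition, because
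\[
p_c\Big(1-\frac2{q_c}\Big)=\frac{(\gamma_*+\frac12)^2}{\gamma_*}\ge2,
\]
with strict inequality when $\nu\ne0$.
\end{remark}

Both theorems will be deduced from the following smoothing estimate. It is
Theorem~3 of \cite{Dan}, where it is another consequence of the bounds of
\cite{CSZ}. We prove it directly.

\begin{theorem}\label{thm:smooth}
There is an absolute constant $C$ such that, for $|\nu|\le\frac{n-1}2$ and
all $R>0$,
\[
\int_\R\int_{|x|\le R}|e^{it\D_\nu}u_0|^2\,dx\,dt\le CR\,\|u_0\|_{L^2}^2 .
\]
\end{theorem}

The strategy is as follows. After a constant rotation, the radial
operator $H$ becomes a triangular first order system, and $w$ can be
bounded pointwise in terms of $Hw$ by direct integration. The main step
is the inequality
\[
\int_0^R|w|^2\,dr\le CR\,\|w\|_{L^2}\|(H-E)w\|_{L^2},
\]
uniform in the energy $E$ and in the angular momentum. It comes from a
quadratic form $Q(r)$ in $w(r)$ which satisfies $Q'=|w|^2$ when $Hw=Ew$,
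and $Q\le(r+L)|w|^2$ for a suitable $L$. Thus $Q/(r+L)$ is monotone up to
an error controlled by $(H-E)w$. Plancherel's theorem turns the inequality
into Theorem \ref{thm:smooth}, and the pointwise bounds turn Theorem
\ref{thm:smooth} into the Strichartz estimates.

Several of the ideas are borrowed. The identity for $Q'$ is a local form
of the virial theorem for Dirac operators \cite{Alb,Tha}; see \cite{CFP}
for virial proofs of local smoothing under hypotheses that exclude the
Coulomb potential. The passage from a stationary bound to a smoothing
estimate goes back to Kato \cite{Kato}. Constant changes of basis and
Hardy inequalities are customary in the study of the domain, see e.g.\
\cite{CP}. For the free wave equation, the derivation of generalized
Strichartz estimates from local energy bounds is due to Rodnianski
\cite{Ste}; see also \cite{JWY}. The final dyadic summation is the one
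used in \cite{Dan}.

Section \ref{sec:prel} contains the reduction to the half-line and the
pointwise bounds, and Section \ref{sec:proofs} the proofs of the three
theorems. The only facts about $\D_\nu$ that we quote are the separation
of variables and the description of its self-adjoint realization.

\section{Preliminaries}\label{sec:prel}

On the half-line we use the measure $dr$, and we abbreviate
$\|w\|=\|w\|_{L^2(0,\infty)}$ and $\|w\|_R=\|w\|_{L^2(0,R)}$. Implicit
constants are absolute unless stated otherwise.

\subsection{Partial wave decomposition}\label{sec:pw}
Let $k$ run over $\Z+\frac12$ if $n=2$ and over $\Z\setminus\{0\}$ if
$n=3$, and let $m$ be a multiplicity index. There is an orthonormal basis
of $L^2(\mathbb S^{n-1};\C^N)$, arranged in pairs
$\Xi_{k,m}=(\Xi^+_{k,m},\Xi^-_{k,m})$, with the following property (see
\cite[Section 4.6]{Tha} and \cite[Appendix B]{DR}). If
\begin{equation}\label{eq:pw}
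u(r\theta)=r^{-\frac{n-1}2}\sum_{k,m}w_{k,m}(r)\cdot\Xi_{k,m}(\theta),
\qquad w_{k,m}\in L^2((0,\infty);\C^2),
\end{equation}
then $\D_\nu$ acts on $w_{k,m}$ as
\[
-J\frac d{dr}-\frac1r\begin{pmatrix}\nu&-k\\-k&\nu\end{pmatrix},
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Two real symmetric $2\times2$ matrices with equal trace and determinant
are conjugate by a rotation, and rotations commute with $J$. After
rotating each pair $\Xi_{k,m}$, we may therefore assume that the radial
operator is
\begin{equation}\label{eq:H}
H=H_k=-J\frac d{dr}-\frac Vr,\qquad
V=\begin{pmatrix}0&\gamma\\ \gamma&2\nu\end{pmatrix},\qquad
\gamma=\sqrt{k^2-\nu^2}.
\end{equation}
We put $\kappa=\gamma+2$. Since $|\nu|\le1$, the matrix $V$ has norm at
most $\kappa$. For $w=(f,g)$ let
\[
F=f'-\frac\gamma rf,\qquad G=g'+\frac\gamma rg .
\]
Then $JHw=(F-\frac{2\nu}rg,\,G)$, and hence
\begin{equation}\label{eq:FG}
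|G|\le|Hw|,\qquad |F|\le|Hw|+\frac2r|g| .
\end{equation}

\subsection{The distinguished realization}\label{sec:domain}
The operator $\D_\nu$ is the direct sum of the following self-adjoint
extensions of $H|_{C_c^\infty(0,\infty)}$; see
\cite[Propositions 1 and 2]{DR}, and also \cite{CP}.
\begin{itemize}
\item If $\gamma\ge\frac12$, the extension is unique.
\item If $0<\gamma<\frac12$, it is the only one with
$\int_0^\infty|w|^2\frac{dr}r<\infty$ on its domain.
\item If $\gamma=0$, it is the only one with dilation invariant domain.
This domain lies in $H^1((0,\infty);\C^2)$, so its elements are bounded.
\end{itemize}
For $|\nu|<\frac{n-1}2$ this is the realization with domain in
$H^{1/2}(\R^n)$ used in \cite{Dan}, since
$H^{1/2}\subset L^2(|x|^{-1}dx)$. In all cases the elements of $\dom H$
are locally absolutely continuous on $(0,\infty)$, and $H$ is homogeneous:
\begin{equation}\label{eq:hom}
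HU_\lambda=\lambda U_\lambda H,\qquad
U_\lambda w(r)=\lambda^{1/2}w(\lambda r),\quad\lambda>0 .
\end{equation}

Let $w=(f,g)\in\dom H$. Since $(r^\gamma g)'=r^\gamma G$, there is a
constant $c$ such that
\[
g(r)=cr^{-\gamma}+\int_0^r(\rho/r)^\gamma G(\rho)\,d\rho
=cr^{-\gamma}+O(r^{1/2}).
\]
We claim that $c=0$. In the first case this follows from $g\in L^2$, and
in the second from $\int|g|^2\frac{dr}r<\infty$. In the third case
$\nu\neq0$ and $f'-\frac{2\nu}rg\in L^2$, so $f=2\nu c\log r+O(1)$ near
$0$, whereas $f$ is bounded. Consequently
\begin{equation}\label{eq:bc}
g(0^+)=0,\qquad\text{and thus}\qquad |g(r)|\le\int_0^r|Hw|\,d\rho .
\end{equation}

\subsection{Pointwise estimates}
The first lemma is a Sobolev inequality which is uniform in $k$ and
includes a centrifugal term.

\begin{lemma}\label{lem:sob}
For $w\in\dom H$ and $0<R\le L$,
\[
\sup_{(0,L]}|w|^2+\frac\kappa R\|w\|_R^2\lesssim
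\|w\|_{2L}\big(\|Hw\|_{2L}+L^{-1}\|w\|_{2L}\big).
\]
\end{lemma}

\begin{proof}
Hardy's inequality $\|r^{-1}\int_0^r\phi\|\le2\|\phi\|$ and \eqref{eq:bc}
give $\|g/r\|\le2\|Hw\|$. Hence $\|F\|+\|G\|\le6\|Hw\|$ by \eqref{eq:FG}.
We have
\[
(|g|^2)'+\frac{2\gamma}r|g|^2=2\re(\bar gG),\qquad
-(|f|^2)'+\frac{2\gamma}r|f|^2=-2\re(\bar fF).
\]
Integrate the first identity over $(0,r)$ and the second over
$(r,\infty)$, using $g(0^+)=0$ and $\liminf_{r\to\infty}|f|=0$. As $r$ is
arbitrary, we get
\begin{equation}\label{eq:global}
\sup_{r>0}|w|^2+\gamma\int_0^\infty|w|^2\frac{dr}r\lesssim\|w\|\,\|Hw\| .
\end{equation}
The left side is at least $\frac{1+\gamma}R\|w\|_R^2
\ge\frac{\kappa}{2R}\|w\|_R^2$.

We have only used that $w,Hw\in L^2$ and $g(0^+)=0$. So the same bounds
apply to $\chi w$, where $\chi$ is the continuous function equal to $1$ on
$(0,L]$, affine on $[L,2L]$ and zero on $[2L,\infty)$. Since
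$H(\chi w)=\chi Hw-\chi'Jw$, the lemma follows.
\end{proof}

The second lemma gives the decay at the origin, which accounts for the
exponent $q_c$. Set $S_\mu(w)=\sup_{0<r\le1}r^{-\mu}|w(r)|$.

\begin{lemma}\label{lem:origin}
Let $\mu<\gamma_0\le\gamma$ and $\mu\le2$. For $w\in\dom H^3$,
\[
S_\mu(w)\le C(\mu,\gamma_0)\sum_{j=0}^2S_0(H^jw).
\]
\end{lemma}

\begin{proof}
If $\mu\le0$, then $S_\mu\le S_0$. Let $\mu>0$ and $A=S_{\mu-1}(Hw)$. On
$(0,1]$, \eqref{eq:bc} and \eqref{eq:FG} give $|g|\le Ar^\mu/\mu$ and
$|F|\le(1+\frac2\mu)Ar^{\mu-1}$. Therefore
\[
|f(r)|=\Big|r^\gamma f(1)-\int_r^1(r/\rho)^\gamma F(\rho)\,d\rho\Big|
\le r^\mu\Big(|f(1)|+\frac{1+2/\mu}{\gamma_0-\mu}A\Big).
\]
Thus $S_\mu(w)\le C(\mu,\gamma_0)\big(S_0(w)+S_{\mu-1}(Hw)\big)$. After at
most two applications of this inequality the index is nonpositive.
\end{proof}

\section{Proofs of the results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:smooth}}
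We begin with the stationary inequality.

\begin{lemma}\label{lem:virial}
For $w\in\dom H$, $E\in\R\setminus\{0\}$ and $R>0$,
\[
\|w\|_R^2\lesssim R\,\|w\|\,\|(H-E)w\| .
\]
\end{lemma}

\begin{proof}
Set
\[
h=(H-E)w,\qquad B(r)=rI+\frac VE,\qquad
Q=\langle Bw,w\rangle_{\C^2},\qquad L=\frac\kappa{|E|}.
\]
The matrix $B$ is real symmetric, with norm at most $r+L$. Moreover
\[
Q=r|w|^2+\frac2E\big(\gamma\re(f\bar g)+\nu|g|^2\big)\longrightarrow0
\qquad\text{as }r\to0,
\]
because $g(0^+)=0$ and $f$ is bounded by \eqref{eq:global}. By
\eqref{eq:H} we have $w'=\frac ErJBw+Jh$. Since
$\re\langle Jz,z\rangle=0$ for all $z\in\C^2$,
\begin{equation}\label{eq:Q}
\begin{split}
Q'=|w|^2+2\re\langle w',Bw\rangle&=|w|^2+2\re\langle Jh,Bw\rangle\\
&\ge|w|^2-2(r+L)|w||h| .
\end{split}
\end{equation}
As $Q\le(r+L)|w|^2$, it follows that
\begin{equation}\label{eq:mono}
\Big(\frac Q{r+L}\Big)'\ge\frac{Q'-|w|^2}{r+L}\ge-2|w||h| .
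\end{equation}
We integrate \eqref{eq:mono} over $(R,\infty)$. Since
$\liminf_{r\to\infty}\frac Q{r+L}\le\liminf_{r\to\infty}|w|^2=0$, this
gives $Q(R)\le2(R+L)\int_R^\infty|w||h|\,dr$. Integrating \eqref{eq:Q} over
$(0,R)$, we conclude that for all $R>0$
\begin{equation}\label{eq:RL}
\|w\|_R^2\le Q(R)+2(R+L)\int_0^R|w||h|\,dr\le2(R+L)\|w\|\,\|h\| .
\end{equation}
This proves the lemma when $R\ge L$. When $R<L$, we use Lemma
\ref{lem:sob} with $Hw=h+Ew$, and then \eqref{eq:RL} at the radius $2L$:
\[
\frac\kappa R\|w\|_R^2\lesssim\|w\|\,\|h\|+\frac{\kappa+1}L\|w\|_{2L}^2
\le(6\kappa+7)\|w\|\,\|h\| .
\]
Dividing by $\kappa\ge2$ completes the proof.
\end{proof}

Now let $w\in L^2$ and $\varepsilon>0$, and define
\[
w_E=\int_\R e^{-itE}e^{-\varepsilon|t|}e^{itH}w\,dt
=\frac{2\varepsilon}{(H-E)^2+\varepsilon^2}\,w\in\dom H .
\]
By the spectral theorem,
\[
\int_\R\|w_E\|^2dE=\frac{2\pi}\varepsilon\|w\|^2,\qquad
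\int_\R\|(H-E)w_E\|^2dE=2\pi\varepsilon\|w\|^2 .
\]
Plancherel's theorem, Lemma \ref{lem:virial} and the Cauchy-Schwarz
inequality yield
\[
\int_\R e^{-2\varepsilon|t|}\|e^{itH}w\|_R^2\,dt
=\frac1{2\pi}\int_\R\|w_E\|_R^2\,dE\lesssim R\|w\|^2 .
\]
Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:smooth}
\int_\R\|e^{itH}w\|_R^2\,dt\lesssim R\|w\|^2 .
\end{equation}
Theorem \ref{thm:smooth} follows by summing over the partial waves in
\eqref{eq:pw}. \qed

\subsection{Proofs of the Strichartz estimates}
Both dimensions reduce to one weighted estimate on the half-line.

\begin{prop}\label{prop:1D}
Let $p,q\in[2,\infty]$, $0\le\gamma_0\le\gamma$ and $a\le1$, and suppose
that
\begin{equation}\label{eq:cond}
\frac1p<a<\gamma_0+\frac1q .
\end{equation}
Then, with $s=a+\frac12-\frac1p-\frac1q$, every $w\in\dom|H|^s$ satisfies
\[
\|r^{-a}e^{itH}w\|_{L^p_tL^q_r}\le C(p,q,a,\gamma_0)\,\||H|^sw\| .
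\]
\end{prop}

\begin{proof}
In this proof constants may depend on $p,q,a,\gamma_0$. Fix $\mu\le2$ with
$a-\frac1q<\mu<\gamma_0$, and put $I_R=(R/2,R]$ and
\[
\omega(R)=\begin{cases}
R^{\mu+\frac1q-a},&R\le1,\\ R^{\frac1p-a},&R\ge1.
\end{cases}
\]
The first exponent is positive and the second is negative, so
$\sum_{R\in2^\Z}\omega(R)<\infty$.

\smallskip
\emph{Step 1: bounded frequencies.} Suppose that $w$ has spectral support
in $[-1,1]$. Then so does $H^jw$, and $\|H^jw\|\le\|w\|$. Let
$v=e^{itH}w$. We show that
\begin{equation}\label{eq:unit}
\|r^{-a}v\|_{L^p_tL^q(I_R)}\lesssim\omega(R)\|w\|\qquad(R>0).
\end{equation}
From \eqref{eq:smooth} and $\|v(t)\|=\|w\|$ we get
$\|v\|_{L^p_tL^2(0,R)}\lesssim R^{1/p}\|w\|$, and the same bound holds for
$Hv$. If $R\ge1$, Lemma \ref{lem:sob} with $L=R$ gives, at each time,
\[
\|v\|_{L^q(0,R)}\le\|v\|_R+\|v\|_{L^\infty(0,R)}
\lesssim\|v\|_{2R}+\|Hv\|_{2R}.
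\]
Hence, for all $p,q\in[2,\infty]$,
\begin{equation}\label{eq:large}
\|v\|_{L^p_tL^q(0,R)}\lesssim R^{1/p}\|w\|\qquad(R\ge1),
\end{equation}
which proves \eqref{eq:unit} for $R\ge1$. If $R\le1$, we use Lemma
\ref{lem:origin}, and then \eqref{eq:large} with $R=1$, $q=\infty$ for the
data $H^jw$:
\[
\|r^{-a}v\|_{L^p_tL^q(I_R)}\lesssim\|r^{\mu-a}\|_{L^q(I_R)}
\sum_{j=0}^2\|H^jv\|_{L^p_tL^\infty(0,1)}\lesssim\omega(R)\|w\| .
\]

\smallskip
\emph{Step 2: summation.} By \eqref{eq:smooth}, $H$ has trivial kernel. A
general $w$ is therefore the sum over $\lambda\in2^\Z$ of the pieces
$w_\lambda=\mathbf 1_{(\lambda/2,\lambda]}(|H|)w$. By \eqref{eq:hom},
$U_\lambda^{-1}w_\lambda$ has spectral support in $[-1,1]$ and
$e^{itH}w_\lambda=U_\lambda e^{i\lambda tH}U_\lambda^{-1}w_\lambda$. A
change of variables in \eqref{eq:unit} gives
\[
\|r^{-a}e^{itH}w_\lambda\|_{L^p_tL^q(I_R)}
\lesssim\omega(\lambda R)\,\lambda^s\|w_\lambda\| .
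\]
We use in turn the embedding $\ell^2\subset\ell^q$ with Minkowski's
inequality ($p,q\ge2$), the triangle inequality in $\lambda$, and Young's
inequality on the group $2^\Z$:
\begin{align*}
\|r^{-a}e^{itH}w\|_{L^p_tL^q_r}^2
&\le\sum_{R\in2^\Z}\|r^{-a}e^{itH}w\|_{L^p_tL^q(I_R)}^2
\lesssim\sum_{R\in2^\Z}\Big(\sum_{\lambda\in2^\Z}
\omega(\lambda R)\lambda^s\|w_\lambda\|\Big)^2\\
&\lesssim\sum_{\lambda\in2^\Z}\lambda^{2s}\|w_\lambda\|^2
\lesssim\||H|^sw\|^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2D} and \ref{thm:3D}]
The case $(p,q)=(\infty,2)$ is the unitarity of the flow. In the other
cases we apply Proposition \ref{prop:1D} with
\[
a=(n-1)\Big(\frac12-\frac1q\Big)\le1,\qquad\text{so that}\qquad
s=\frac n2-\frac1p-\frac nq .
\]
The first inequality in \eqref{eq:cond} reads $\frac1p+\frac1q<\frac12$ if
$n=2$, and $\frac1p+\frac2q<1$ if $n=3$. The second reads
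$\frac{n-1}2-\frac nq<\gamma_0$. For general data we take
$\gamma_0=\gamma_*$, and it becomes $q<q_c$. For Dirac-non radial data
only $|k|\ge\frac{n+1}2$ occurs, so that $k^2-\nu^2\ge n$. We then take
$\gamma_0=\sqrt n>\frac{n-1}2$, and the inequality holds for every
$q\le\infty$.

By density we may assume $u_0\in\dom|\D_\nu|^s$. Let $w_{k,m}$ be its
coefficients in \eqref{eq:pw}. By orthonormality, Minkowski's inequality
and Proposition \ref{prop:1D}, whose constant does not depend on $k$,
\begin{align*}
\|e^{it\D_\nu}u_0\|_{L^p_tL^q_{r^{n-1}dr}L^2_\theta}^2
&=\|r^{-a}e^{itH_k}w_{k,m}\|_{L^p_tL^q_r\ell^2_{k,m}}^2
\le\sum_{k,m}\|r^{-a}e^{itH_k}w_{k,m}\|_{L^p_tL^q_r}^2\\
&\le C^2\sum_{k,m}\||H_k|^sw_{k,m}\|^2
=C^2\|u_0\|_{\dot H^s_{\D_\nu}}^2 .\qedhere
\end{align*}
\end{proof}

\end{document}
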